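\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}

\title{The edge of the subcritical contact process:\\
A short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andjel, Ezanno, Groisman and Rolla showed that the subcritical contact
process, started from an infinite set and viewed from its rightmost
infected site, converges in law to a quasi-stationary distribution.
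We give a short proof, including the construction of the limit, based on
one drift inequality and the pigeonhole principle.
\end{abstract}

\section{Introduction}

In the contact process on $\Z$, every site is either healthy or infected.
Infected sites heal at rate $1$ and pass the infection to each neighbor at
rate $\lambda>0$. We write $\eta_t^A$ for the set of sites infected at time
$t$ when the initial set is $A$, and
$\tau^A=\inf\{t:\eta_t^A=\emptyset\}$ for the extinction time. A superscript
$x$ stands for $A=\{x\}$, and a superscript $\mu$ for a random initial set
with law $\mu$. The critical parameter is
$\lambda_c=\inf\{\lambda:\Pb(\tau^0=\infty)>0\}$; see~\cite{Lig} for
background. If $A$ is bounded above, the \emph{process seen from the edge} is
\[
\zeta_t^A=\eta_t^A-\max\eta_t^A ,
\]
with $\zeta_t^A=\emptyset$ after extinction.

For $\lambda\ge\lambda_c$ this process has an invariant law on infinite
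configurations, found by Durrett~\cite{Dur}. Convergence to that law is due to
Galves and Presutti~\cite{GP} for $\lambda>\lambda_c$, and to Cox, Durrett and
Schinazi~\cite{CDS} for $\lambda=\lambda_c$. Below the critical point no such
law exists, as shown by Schonmann~\cite{Sch} for oriented percolation and by
Andjel, Schinazi and Schonmann~\cite{ASS} for the contact process. There is
still a limit in distribution, but it lives on finite sets.
Andjel~\cite{And} proved this for oriented percolation, and Andjel, Ezanno,
Groisman and Rolla~\cite{AEGR} for the contact process. The purpose of this
note is to give a simpler proof of the latter theorem.

Fix $\lambda\in(0,\lambda_c)$ from now on. A law $\mu$ on the sets with
maximum $0$ is \emph{quasi-stationary} if
$\law(\zeta_t^\mu\mid\tau^\mu>t)=\mu$ for all $t$. In that case
$\Pb(\tau^\mu>t)=e^{-\beta t}$ for some $\beta\ge0$, and $\mu$ is called
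\emph{minimal} if no quasi-stationary law has a larger $\beta$. Let $\Lambda$
be the countable collection of finite sets with maximum $0$, and let
$\|\mu-\mu'\|=\sup_S|\mu(S)-\mu'(S)|$. The limit law is identified by a Yaglom
limit, which we prove uniformly over initial sets of subexponential size.

\begin{proposition}\label{prop:yaglom}
There is a law $\nu$ on $\Lambda$ such that, whenever $n_t\ge1$ and
$\log n_t=o(t)$,
\[
\sup_{B:\,1\le|B|\le n_t}
\big\|\law(\zeta_t^B\mid\tau^B>t)-\nu\big\|\to0
\quad\text{as }t\to\infty.
\]
This law is quasi-stationary, and it is the only minimal one.
\end{proposition}

Here is the main theorem of~\cite{AEGR}, in a uniform form.

\begin{theorem}\label{thm:main}
If $A\subseteq-\N$ is infinite, then $\zeta_t^A\to\nu$ in distribution, for
the product topology on $\{0,1\}^\Z$. In fact, with the supremum taken over
all such $A$,
\[
\sup_A\big\|\law\big(\zeta_t^A\cap[-t^2,0]\big)-\nu\big\|\to0
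\quad\text{as }t\to\infty.
\]
\end{theorem}

The obstacle is that the rightmost site of $A$ with descendants at time $t$ is
conditioned on the extinction of the sites to its right, as well as on its own
survival. In~\cite{AEGR} this is overcome by finding a regeneration point on
the rightmost open path, with the help of the FKG and BK inequalities. The
later work of Deshayes and Rolla~\cite{DR} on the scaling limit, and of
Arrejor\'ia, Groisman and Rolla~\cite{AGR} on uniqueness among all
quasi-stationary laws, also rests on such points.

In Section~\ref{sec:main} we instead delete a deterministic part of $A$, so
that the rest falls into well separated blocks of polynomial size. By the
pigeonhole principle, this can be done with little chance of changing what is
seen from the edge. The blocks are essentially independent, so the first
surviving block is conditioned on its own survival only, and
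Proposition~\ref{prop:yaglom} applies to it. That proposition is proved in
Section~\ref{sec:yaglom} with an explicit Lyapunov function, which replaces
the $R$-positivity criterion of Ferrari, Kesten and Mart\'inez~\cite{FKM} and
the moment estimates used in~\cite{AEGR}. No extremal paths or correlation
inequalities are needed. Apart from textbook facts, the only input is the
exponential decay of $\E|\eta_t^0|$, on which~\cite{AEGR} also relies.

Several ingredients are borrowed. The use of a speed bound on the first
$e^{2t}$ or so points of $A$ comes from~\cite{AEGR}, and the near independence
of distant regions is also exploited in~\cite{DR}. Discarding the cheapest
residue class is the shifting technique of Baker~\cite{Bak} and of Hochbaum
and Maass~\cite{HM}. The eigenfunction $h$ of Section~\ref{sec:yaglom} is
obtained by Swart's resolvent construction~\cite{Sw09}, and bounding its
squared increments by their absolute values is a step from~\cite{Sw18}.
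Deducing a Yaglom limit from ergodicity of the $h$-transform is classical, and
was done for this model by Sturm and Swart~\cite{SS} and in~\cite{AEGR}.
Closest to our drift estimate is the work of Jonckheere and
Saglietti~\cite[Section~9.1.2]{JS}, who use $h$ as a Lyapunov function for the
transformed chain, taking its positive recurrence and the estimate
$h(B)\asymp|B|$ from earlier papers. The function~\eqref{eq:V} below requires
neither fact.

\section{The edge of an infinite configuration}\label{sec:main}

This section derives Theorem~\ref{thm:main} from
Proposition~\ref{prop:yaglom}. Subsection~\ref{sec:graphical} contains a crude
bound on the speed of the infection, and Subsection~\ref{sec:blocks} contains
the block argument. Throughout, $t\ge3$ and
\[
m=\lceil t\rceil,\qquad r=m^2,\qquad N=\lceil e^{2t}\rceil .
\]

\subsection{Graphical construction and quiet sites}\label{sec:graphical}

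Attach to each site $x$ three independent Poisson processes on $[0,\infty)$:
recovery marks at rate $1$, and arrows $x\to x+1$ and $x\to x-1$ at rate
$\lambda$ each. An \emph{open path} moves forward in time, may jump along
arrows, and meets no recovery mark. Then $\eta_t^A$ is the set of positions at
time $t$ of the open paths that start in $A$ at time $0$. In particular,
\begin{equation}\label{eq:additive}
\eta_t^A=\bigcup_{x\in A}\eta_t^x .
\end{equation}

\begin{definition}[Quiet site]
A site $x$ is \emph{quiet} if neither of the two chains of arrows
$x\to x+1\to\dots\to x+r$ and $x\to x-1\to\dots\to x-r$ occurs in
chronological order during $[0,t]$.
\end{definition}

Suppose $x$ is quiet. Since jumps have length one, open paths starting in
$(-\infty,x]$ stay below $x+r$ up to time $t$, and those starting in
$[x,\infty)$ stay above $x-r$. The expected number of occurrences of each chain
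is $(\lambda t)^r/r!$, and $r!\ge(r/e)^r$, so
\begin{equation}\label{eq:quiet}
\Pb(x\text{ is not quiet})\le 2(e\lambda/t)^r .
\end{equation}

\subsection{Groups and blocks}\label{sec:blocks}

Let $A\subseteq-\N$ be infinite. Say that a set $B$ \emph{survives} if
$\eta_t^B\ne\emptyset$. Each site, independently of the others, has no
recovery mark in $[0,t]$ with probability $e^{-t}$. Hence the probability that
none of $n$ disjoint non-empty sets survives is at most $(1-e^{-t})^n$. In
particular, the indices $K$ and $J$ below are a.s.\ finite.

List the points of $A$ from right to left, and cut the list into \emph{groups}
$C_1,C_2,\dots$ of $3r$ points each. Let $K$ be the index of the first
surviving group. As $j$ runs over the residues modulo $m$, the probabilities
below add up to $2$, so we can fix a deterministic $j$ such that
\begin{equation}\label{eq:pigeon}
\Pb\big(K\equiv j\text{ or }K+1\equiv j \pmod m\big)\le 2/m .
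\end{equation}
Discard the groups $C_k$ with $k\equiv j\pmod m$, and merge each maximal run of
consecutive remaining groups into a \emph{block}. The blocks $B_1,B_2,\dots$,
numbered from right to left, are deterministic sets satisfying
\begin{equation}\label{eq:blocks}
1\le|B_i|\le3m^3,\qquad \max B_{i+1}<\min B_i-3r .
\end{equation}

Let $J$ be the index of the first surviving block. Let $G$ be the event that
$J\le N$ and all sites of $B_1\cup\dots\cup B_N$ are quiet.
By~\eqref{eq:quiet},
\[
\Pb(G^c)\le\varepsilon_t:=(1-e^{-t})^N+6m^3N(e\lambda/t)^r ,
\]
and $\varepsilon_t\to0$ because $N=\lceil e^{2t}\rceil$ and $r\ge t^2$.
Finally, set
\[
\gamma_t=\sup_{B:\,1\le|B|\le3m^3}
\big\|\law(\zeta_t^B\mid\tau^B>t)-\nu\big\| .
\]

The theorem follows from two lemmas, whose proofs are given right after it.

\begin{lemma}\label{lem:edge}
$\Pb\big(\zeta_t^A\cap[-r,0]\ne\zeta_t^{B_J}\cap[-r,0]\big)
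\le 2/m+\varepsilon_t$.
\end{lemma}

\begin{lemma}\label{lem:first}
$\big\|\law(\zeta_t^{B_J})-\nu\big\|\le\gamma_t+\varepsilon_t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $t^2\le r$, the two lemmas give
\[
\big\|\law\big(\zeta_t^A\cap[-t^2,0]\big)-\nu\big\|
\le\frac2m+2\varepsilon_t+\gamma_t+\nu\big(\{B:\min B<-t^2\}\big).
\]
The right side does not depend on $A$. It tends to $0$, because by
Proposition~\ref{prop:yaglom} we have $\gamma_t\to0$ and $\nu(\Lambda)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Suppose that $G$ occurs and that neither $C_K$ nor $C_{K+1}$ was discarded.
By~\eqref{eq:pigeon}, this fails with probability at most
$2/m+\varepsilon_t$. The two groups then lie in a common block. That block
survives and the earlier ones do not, so it is $B_J$. Thus the sites
\[
x=\min C_K\qquad\text{and}\qquad y=\min C_{K+1}\le x-3r
\]
are quiet. As $C_K$ survives and $x$ is quiet, $M:=\max\eta_t^{B_J}>x-r$.

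Take $z\in A\setminus B_J$. If its group has index less than $K$, then
$\eta_t^z=\emptyset$. Otherwise $z<y$, and $\eta_t^z$ lies below
$y+r\le x-2r<M-r$. By~\eqref{eq:additive}, the sets $\eta_t^A$ and
$\eta_t^{B_J}$ agree on $[M-r,\infty)$. So both have maximum $M$, and seen from
$M$ they agree on $[-r,0]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
By~\eqref{eq:blocks}, the intervals $I_i=[\min B_i-r,\max B_i+r]$ are disjoint.
For each $i$, form a new graphical construction by keeping the Poisson
processes attached to the sites of $I_i$ and resampling all the others,
independently for different $i$. Let $\xi_i$ be the version of $\zeta_t^{B_i}$
given by the $i$-th construction. The $\xi_i$ are independent, and $\xi_i$ has
the law of $\zeta_t^{B_i}$. Each is non-empty with probability at least
$e^{-t}$, so $J'=\min\{i:\xi_i\ne\emptyset\}$ is a.s.\ finite. By independence,
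\[
\law(\xi_{J'})
=\sum_{i\ge1}\Pb(J'=i)\,\law\big(\zeta_t^{B_i}\mid\tau^{B_i}>t\big),
\]
and this mixture is within $\gamma_t$ of $\nu$.

Quietness of the sites of $B_i$ depends only on the processes attached to
$I_i$. If these sites are quiet, then up to time $t$ the open paths from $B_i$
stay in $I_i$ in both the original and the $i$-th construction, whence
$\xi_i=\zeta_t^{B_i}$. On $G$ this holds for all $i\le N$, and $J\le N$.
Therefore $J'=J$ and $\xi_{J'}=\zeta_t^{B_J}$ on $G$.
\end{proof}

\section{Uniform Yaglom limit for finite configurations}\label{sec:yaglom}

It remains to establish Proposition~\ref{prop:yaglom}. We first construct a
positive eigenfunction $h$ of the generator. We then show that the
$h$-transformed process shrinks from $B$ to a single site in mean time
$O(\log|B|)$. This one bound gives both the existence of the limit and its
uniformity.

\subsection{An eigenfunction of the generator}

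On finite sets, the contact process is a Markov chain with generator
\[
Qf(B)=\sum_{B'}q(B,B')\big[f(B')-f(B)\big],
\]
where $q(B,B\setminus\{x\})=1$ for $x\in B$,
$q(B,B\cup\{y\})=\lambda|B\cap\{y-1,y+1\}|$ for $y\notin B$, and all other
rates vanish. The sum is finite, and the total jump rate satisfies
$q(B)\le(1+2\lambda)|B|$.

Let $u_t(B)=\E|\eta_t^B|$ and $a_t=u_t(\{0\})$. We have $a_t\ge e^{-t}$, and
$a_t\le e^{2\lambda t}$ by comparison with a pure birth process.
From~\eqref{eq:additive} we get $u_t(B)\le|B|a_t$, so $a_{s+t}\le a_sa_t$ by
the Markov property. By Fekete's lemma there is a finite $\alpha$ with
\begin{equation}\label{eq:alpha}
\lim_{t\to\infty}\tfrac1t\log a_t=-\alpha
\qquad\text{and}\qquad a_t\ge e^{-\alpha t}\ \text{ for all }t .
\end{equation}
Subcriticality enters only through the following result of Bezuidenhout and
Grimmett~\cite{BG}; see~\cite[Theorem~1]{Sw18} for this formulation and a short
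proof.

\begin{theorem*}[Exponential decay]
If $\lambda<\lambda_c$, then $\alpha>0$.
\end{theorem*}

For $x\in B$, write $D_xf(B)=f(B)-f(B\setminus\{x\})$.

\begin{lemma}\label{lem:h}
There is a translation-invariant function $h$ on finite sets such that
$h(\emptyset)=0$, $h(\{0\})=1$, $Qh=-\alpha h$, and
\begin{equation}\label{eq:increments}
0\le D_xh(B)\le1\quad(x\in B),\qquad \sum_{x\in B}D_xh(B)\le h(B).
\end{equation}
In particular, $1\le h(B)\le|B|$ for $B\ne\emptyset$.
\end{lemma}

\begin{proof}
For $\theta<\alpha$, put
\[
Z_\theta=\int_0^\infty e^{\theta t}a_t\,\dd t,\qquad
h_\theta(B)=\frac1{Z_\theta}\int_0^\infty e^{\theta t}u_t(B)\,\dd t .
\]
By~\eqref{eq:alpha}, $(\alpha-\theta)^{-1}\le Z_\theta<\infty$. The function
$h_\theta$ is translation invariant, with $h_\theta(\{0\})=1$ and
$0\le h_\theta(B)\le|B|$. The set
$\eta_t^B\setminus\eta_t^{B\setminus\{x\}}$ consists of the sites reached from
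$x$ and from no other point of $B$. It is contained in $\eta_t^x$, and as $x$
ranges over $B$ these sets are disjoint subsets of $\eta_t^B$. Taking expected
cardinalities and integrating shows that $h_\theta$
satisfies~\eqref{eq:increments}.

Conditioning on the first jump gives the backward equation
$\partial_tu_t=Qu_t$. Since $e^{\theta t}u_t(B)\to0$, integration by parts
yields
\[
Qh_\theta(B)=-\theta h_\theta(B)-|B|/Z_\theta .
\]
By a diagonal argument, $h_\theta$ converges pointwise to some $h$ along a
sequence $\theta\uparrow\alpha$. All sums involved are finite and
$Z_\theta\to\infty$, so $h$ has the stated properties.
\end{proof}

\subsection{Positive recurrence of the transformed process}

Let $(\hat\eta_t^B)$ be the chain on non-empty finite sets, started at $B$, with
rates
\[
\hat q(B,B')=q(B,B')\,\frac{h(B')}{h(B)} ,
\]
and let $\hat Q$ be its generator. Since $Qh=-\alpha h$ and $h(\emptyset)=0$,
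its total jump rate at $B$ is $q(B)-\alpha$. After $n$ jumps the rate is at
most $(1+2\lambda)(|B|+n)$, so the chain does not explode.

By translation invariance, $\hat\zeta_t=\hat\eta_t-\max\hat\eta_t$ is a Markov
chain on $\Lambda$. It is irreducible: recoveries reduce any set to a
singleton, and a singleton can grow into an interval of any length and then be
thinned to any non-empty subset. Let $P_t$ and $\hat P_t$ be the transition
functions of $\zeta$ and $\hat\zeta$ on $\Lambda$. Then
\begin{equation}\label{eq:doob}
P_t(B,B')=e^{-\alpha t}\,\frac{h(B)}{h(B')}\,\hat P_t(B,B').
\end{equation}
Indeed, a trajectory through non-empty sets $F_0,\dots,F_n$, with holding times
$s_0+\dots+s_n=t$, has density
$\prod_{i=1}^nq(F_{i-1},F_i)\prod_{i=0}^ne^{-q(F_i)s_i}$ for the contact
process. Passing to $\hat\eta$ multiplies this density by
$e^{\alpha t}h(F_n)/h(F_0)$.

The following is the key estimate.

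\begin{lemma}\label{lem:hit}
Let $T^B=\inf\{t:|\hat\eta_t^B|=1\}$. For every finite non-empty $B$,
\[
\E T^B\le\frac{\log|B|}{\alpha}+\frac{2}{\alpha^2}.
\]
\end{lemma}

\begin{proof}
Fix $B$ with $|B|\ge2$, so that no jump leads from $B$ to $\emptyset$.
Abbreviate $h=h(B)$, $\Delta=h(B')-h(B)$ and $q=q(B,B')$, with sums running
over $B'$. We have $\sum q\Delta=-\alpha h$. By~\eqref{eq:increments},
$|\Delta|\le1$ for every jump, and only recoveries can have $\Delta<0$. Hence
\[
\sum q\Delta^2\le\sum q|\Delta|=\sum q\Delta+2\sum_{x\in B}D_xh(B)\le2h .
\]
Using $\log(1+z)\le z$ in the first line, we obtain
\begin{align*}
\hat Q(\log h)(B)
&\le\sum q\,\frac{h+\Delta}{h}\cdot\frac{\Delta}{h}
=\frac{\sum q\Delta}{h}+\frac{\sum q\Delta^2}{h^2}
\le-\alpha+\frac2h,\\
\hat Q(1/h)(B)
&=\sum q\,\frac{h+\Delta}{h}\Big(\frac1{h+\Delta}-\frac1h\Big)
=-\frac{\sum q\Delta}{h^2}=\frac\alpha h .
\end{align*}
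Consequently the non-negative function
\begin{equation}\label{eq:V}
V=\log h+\frac2\alpha\Big(1-\frac1h\Big)
\end{equation}
satisfies $\hat QV\le-\alpha$ at every set with at least two points.

Let $\sigma_n$ be the time of the $n$-th jump of $\hat\eta^B$. Only finitely
many states can be reached in $n$ jumps, so Dynkin's formula applies and gives
\[
0\le\E V\big(\hat\eta^B_{T^B\wedge\sigma_n}\big)
\le V(B)-\alpha\,\E[T^B\wedge\sigma_n].
\]
Let $n\to\infty$ and use $V(B)\le\log|B|+2/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:yaglom}]
From $\{0\}$, the chain $\hat\zeta$ jumps to $\{-1,0\}$ after an exponential
time, and by Lemma~\ref{lem:hit} it then returns in finite mean time. It is
thus irreducible and positive recurrent. By the convergence theorem for such
chains~\cite[Sections~3.5--3.6]{Nor}, it has an invariant law $\pi$, and
$\|\hat P_s(\{0\},\cdot)-\pi\|\to0$ as $s\to\infty$.

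By translation invariance we need only consider $B\in\Lambda$. The strong
Markov property at $T^B$ gives
\[
\|\hat P_t(B,\cdot)-\pi\|
\le\Pb(T^B>t/2)+\sup_{s\ge t/2}\|\hat P_s(\{0\},\cdot)-\pi\| .
\]
By Lemma~\ref{lem:hit} and Markov's inequality, this tends to $0$ uniformly
over $|B|\le n_t$. For $S\subseteq\Lambda$, the function $\mathbf 1_S/h$ takes
values in $[0,1]$. So~\eqref{eq:doob} gives
\begin{equation}\label{eq:limit}
\frac{e^{\alpha t}}{h(B)}\,P_t(B,S)
=\sum_{B'\in S}\frac{\hat P_t(B,B')}{h(B')}
\longrightarrow\sum_{B'\in S}\frac{\pi(B')}{h(B')}=:c\,\nu(S),
\end{equation}
uniformly over $S$ and over $|B|\le n_t$, where $c\in(0,1]$ is chosen so that
$\nu(\Lambda)=1$. Dividing~\eqref{eq:limit} by the same relation for
$S=\Lambda$ proves the uniform Yaglom limit.

We finish by identifying $\nu$. By~\eqref{eq:doob}, the identity
$\pi\hat P_t=\pi$ reads $\nu P_t=e^{-\alpha t}\nu$, so $\nu$ is
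quasi-stationary with rate $\alpha$. Let $\mu$ be any quasi-stationary law, with
rate $\beta$. By monotonicity and~\eqref{eq:limit},
$e^{-\beta t}\ge\Pb(\tau^0>t)\sim ce^{-\alpha t}$. Hence $\beta\le\alpha$, and
$\nu$ is minimal. Suppose that $\beta=\alpha$. Infinite sets never die out, so
$\mu(\Lambda)=1$, and for every $B'\in\Lambda$ and every $t$,
\[
\mu(B')=\sum_{B\in\Lambda}\mu(B)h(B)\,\frac{e^{\alpha t}P_t(B,B')}{h(B)} .
\]
By~\eqref{eq:limit}, the fraction is at most $1$ and tends to $c\,\nu(B')$.
Fatou's lemma shows that $\sum_B\mu(B)h(B)<\infty$. Dominated convergence then
shows that $\mu$ is a multiple of $\nu$, so $\mu=\nu$.
\end{proof}

\end{document}
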